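\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\def\diam{\operatorname{diam}}
\def\Crit{\operatorname{Crit}}
\title{Computability of the Julia set.\\ Long iterates and recurrent critical orbits.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that for every rational map $f$ the iterate $f^t(x)$, $t\le 2^n$, can be computed in time polynomial in $n$, provided that the derivatives along the orbit stay between $2^{-n}$ and $2^n$. We deduce that the Julia set of a map without rotation domains is poly-time computable under a weak separation condition which asks for no expansion. The condition holds for all critically nonrecurrent maps, for Collet--Eckmann and summable maps, and for a class of infinitely renormalizable polynomials.
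\end{abstract}

\section{Introduction.}

A picture of a Julia set is usually made by iterating the centre of each pixel until its fate is clear. The cost of this depends strongly on the map. Hyperbolic and parabolic Julia sets can be drawn in polynomial time \cite{Br04,Re,Br06}. Other Julia sets are not computable \cite{BY06}, or have arbitrarily high complexity, even for real quadratic polynomials \cite{BBY,RY}.

Dudko \cite{Du} proved that $J_f$ is poly-time computable if the $\omega$-limit sets of the critical points in $J_f$ contain neither critical nor parabolic points. He conjectured that parabolic points can be allowed. The strongest general result known to us is due to Dudko and Yampolsky \cite{DY18}, who treated all maps with exponential shrinking of components. Our main result contains both theorems and proves this conjecture.

Call $f$ \emph{separated} if, away from parabolic cycles, an orbit which starts at distance $2^{-n}$ from $J_f$ never comes closer to $J_f$ than $2^{-p(n)}$, where $p$ is a polynomial (Definition \ref{sep}).

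\medskip\noindent{\bf Main Theorem.} {\it Let $f$ be a separated rational map of degree at least $2$ without Siegel disks or Herman rings. Then $J_f$ is computable in polynomial time.}\medskip

The rest of Section 1 contains definitions, earlier work and precise statements. In Section 2 we compute long iterates of an arbitrary rational map. In Section 3 we prove the Main Theorem. In Section 4 we verify its hypothesis for four classes of maps.

\subsection{Preliminaries on computability.}
We use the model of \cite{BY08}. A Turing Machine (TM) reads the coefficients of $f$ from an oracle, paying $m$ time units for precision $2^{-m}$. Its program may contain finitely many constants depending on $f$, the \emph{non-uniform information}. A point $z\in\hat{\mathbb C}$ is \emph{dyadic} if $z$ or $1/z$ has dyadic rational coordinates. We write $d$ for the distance on the unit sphere and $U_r(z)$ for an open disk.

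The set $J_f$ is \emph{poly-time computable} if some TM, given $n$ and a dyadic point $z$ with $O(n)$ digits, halts in time polynomial in $n$, outputs $1$ if $d(z,J_f)\le2^{-n-2}$, and outputs $0$ if $d(z,J_f)\ge2^{-n-1}$. We use freely that roots of polynomials, hence critical and fixed points of $f$, can be approximated in polynomial time.

For a point $x$ put $x_t=f^t(x)$ and $D_t(x)=|Df^t(x)|$, in the spherical metric. We write $F_f$ for the Fatou set, $\Crit$ for the set of critical points and $\Pi$ for the set of parabolic periodic points. The letter $C$ denotes constants depending only on $f$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. A \emph{pullback} of a connected set $W$ is a component of $f^{-t}(W)$ for some $t\ge0$.

\subsection{Weakly hyperbolic maps and long iterates.}
A map has \emph{exponential shrinking of components} (ESC) if there are $r_0>0$ and $\lambda<1$ such that all pullbacks of $U_{r_0}(x)$, $x\in J_f$, by $f^t$ have diameter at most $\lambda^t$. Collet--Eckmann maps have this property \cite{PRS}. Under ESC, $O(n)$ iterations decide a pixel of size $2^{-n}$, and this is what \cite{DY18} uses.

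Without ESC a pixel may need exponentially many iterations. We know of two cases in which this obstacle has been overcome. Braverman \cite{Br06} computed long iterates near a parabolic point by truncated power series. Dudko and Yampolsky \cite{DY16} used the self-similarity of the fixed point of the period-doubling renormalization. We take from these works the idea of storing long iterates as polynomials, and show that it can be carried out for every rational map.

The choice of radii in our key Lemma \ref{key} is a variant of Przytycki's shrinking neighbourhoods \cite{Pr}. The passage from orbits to pixels is Milnor's distance estimator, as in \cite{Br04,Du}.

\subsection{The main results.}
\begin{Th}\label{fast}
For every rational map $f$ of degree at least $2$ there is a TM with an oracle for $f$ with the following property. Given $n$, an integer $1\le t\le2^n$ and a dyadic point $x$, it halts in time polynomial in $n$ and in the length of $x$. It either reports failure or outputs $2^{-n}$-approximations of $f^t(x)$ and $D_t(x)$. It does not fail if $2^{-n}\le D_i(x)\le2^n$ for all $i\le t$.
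\end{Th}

\begin{Def}\label{sep}
The map $f$ is \emph{separated} if for every open set $U\supset\Pi$ there is a polynomial $p$ such that, for all $n$, $t$ and $z$,
$$d(z,J_f)\ge2^{-n}\ \text{ and }\ f^t(z)\notin U\quad\Longrightarrow\quad d(f^t(z),J_f)\ge2^{-p(n)}.$$
\end{Def}
An estimate of this kind appears in \cite{Du} as one step of the proof. The Main Theorem says that it is sufficient by itself.

A quadratic polynomial $f(z)=z^2+c$ has \emph{unbranched a priori bounds} along periods $1=p_0<p_1<\dots$, where $p_k\mid p_{k+1}$, if the following holds. There are quadratic-like restrictions $f^{p_k}:X_k\to Y_k$ around $0$, with connected filled Julia sets $K_0\supset K_1\supset\dots$. The moduli of $Y_k\setminus\overline{X_k}$ are bounded below, and $f^m(0)\in Y_k$ only if $p_k\mid m$.

\begin{Th}\label{classes}
In each of the following cases $f$ is separated and has no rotation domains, so $J_f$ is poly-time computable.
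\begin{enumerate}
\item[(1)] No critical point in $J_f$ is recurrent.
\item[(2)] $f$ satisfies ESC.
\item[(3)] $f$ has no indifferent cycles, and either $\sum_t D_t(v)^{-1}<\infty$ for all critical values $v\in J_f$, or $f$ is an at most finitely renormalizable polynomial and $D_t(v)\to\infty$ for all such $v$.
\item[(4)] $f$ is a quadratic polynomial with unbranched a priori bounds, and $p_{k+1}/p_k$ is bounded by a polynomial in $k$.
\end{enumerate}
\end{Th}
Case (1) contains the main theorem of \cite{Du} and the conjecture mentioned above. Case (2) recovers the theorem of \cite{DY18}. Case (3) includes the Fibonacci polynomial, which is summable but not Collet--Eckmann \cite{LM}. Case (4) includes all real infinitely renormalizable quadratic polynomials of bounded type, whose unbranched bounds are established in \cite{Ji,LY}.

\subsection{Possible generalizations.}
Separation cannot be omitted from the Main Theorem, since the examples of \cite{RY} have no rotation domains. Theorem \ref{fast} applies to maps with rotation domains too, but we do not treat their Julia sets. We also do not prove the conjecture of \cite{Du} that almost every rational map has a poly-time Julia set. It would now follow if almost every map were separated and had no rotation domains.

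\section{Poly-time computability of long iterates.}
In this section $f$ is an arbitrary rational map of degree at least $2$. We may assume that $n$ is larger than any given constant depending on $f$.

\subsection{Preparatory steps. Marked points.}
\begin{Lm}\label{koebe}
Let $g$ be a holomorphic branch of $f^{-k}$ on $U_R(y)$, $R\le1$, and let $\rho=R|Dg(y)|$. Then:
\begin{enumerate}
\item[(a)] $\rho\le C$ and $g(U_R(y))\supset U_{\rho/C}(g(y))$;
\item[(b)] if $d(w,y)\le(1-s)R$ with $0<s\le1$, then $d(g(w),g(y))\lesssim s^{-2}|Dg(y)|\,d(w,y)$ and $s^5\lesssim|Dg(w)|/|Dg(y)|\lesssim s^{-5}$;
\item[(c)] if $d(w,y)\le sR$ with $s\le1/2$, then $\big|\log(|Dg(w)|/|Dg(y)|)\big|\lesssim s$.
\end{enumerate}
\end{Lm}
\begin{proof}
The case $k=0$ is trivial. Otherwise $g$ is univalent and omits $\Crit$. Fix two distinct critical points. Rotate the one farther from $g(y)$ to $\infty$, and rotate $y$ to $0$. Now $g(0)$ and the other omitted point are bounded, and the claims follow from the classical Koebe theorems.
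\end{proof}

Call a pair $(x,t)$ \emph{$N$-tame} if $2^{-N}\le D_j(x_i)\le2^N$ whenever $i+j\le t$. The next lemma says that univalence along a tame orbit of length $2^n$ is controlled, up to a factor $O(n^2)$, by only $O(n)$ postcritical points.

\begin{Lm}\label{key}
There is an integer $C_0$ with the following property. Let $(x,t)$ be $N$-tame, $1\le t\le2^n$. Let $R\le1$ be the largest radius such that the branch of $f^{-t}$ sending $x_t$ to $x$ is holomorphic on $U_R(x_t)$. Suppose $R<1/3$. Then there are a critical value $v$, a number $m<t$ which is $0$ or a power of $2$, and a time $j\le t$, such that $(v,m)$ is $(N+C_0n)$-tame and
$$\max\{d(x_j,v_m),\,2^{-4N-C_0n}\}\le C_0n^2R\,\frac{D_j(x)}{D_t(x)}.$$
\end{Lm}
\begin{proof}
For $0\le i\le t$ let $g_i$ be the branch of $f^{-i}$ sending $x_t$ to $x_{t-i}$, and let $R_i\le1$ be its maximal radius. Thus $1=R_0\ge\dots\ge R_t=R$. Choose $k$ minimizing $R_k(k+1)^{1/n}$. Then $R_k\le3R<1$, so $k\ge1$, and
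\begin{equation}\label{gap}
R_i\ge R_k\Big(\frac{k+1}{i+1}\Big)^{1/n}\qquad(0\le i<k).
\end{equation}
In particular $g_{k-1}$ is univalent near the closed disk $\Delta=\overline{U_{R_k}(x_t)}$, while $g_k$ does not extend to a neighbourhood of $\Delta$. Hence $v=g_{k-1}(w)$ is a critical value for some $w\in\Delta$. We have $v_a=g_{k-1-a}(w)$ for $0\le a\le k-1$.

Let $m=0$ if $k=1$. Otherwise let $m$ be the largest power of $2$ not exceeding $k-1$. Put $i=k-1-m$ and $j=t-i$. Then $i+1\le(k+1)/2$, so $R_i\ge2^{1/n}R_k$. Lemma \ref{koebe}(b), applied to $g_i$ with $s\asymp1/n$, gives
$$d(x_j,v_m)\lesssim n^2R_k|Dg_i(x_t)|\le3n^2R\,D_j(x)/D_t(x).$$

By (\ref{gap}), Lemma \ref{koebe}(b) also applies on $\Delta$ to each of $g_0,\dots,g_{k-1}$, with $s=1/(4kn)\ge2^{-Cn}$. So the derivatives of these branches at $w$ and at $x_t$ agree up to a factor $2^{Cn}$. Every $D_b(v_a)$ with $a+b\le m$ is a ratio of two such derivatives at $w$. Therefore $(v,m)$ is $(N+Cn)$-tame.

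The same estimate gives $\diam g_{k-1}(\Delta)\le2^{N+Cn}R_k$. The branch of $f^{-1}$ sending $x_{t-k+1}$ to $x_{t-k}$ is holomorphic on a disk of radius $D_1(x_{t-k})^2/C\ge2^{-2N}/C$. This disk cannot contain $g_{k-1}(\Delta)$, so $R_k\ge2^{-3N-Cn}$. Since $D_j(x)/D_t(x)\ge2^{-N}$, the lemma follows.
\end{proof}

Put
$$N_\ell=(C_0+2)\,n\,(2n-\ell)\quad(0\le\ell\le n+1),\qquad\delta=2^{-4N_0}.$$
Note that $N_{n+1}\ge2n$, and that $1/\delta$ exceeds any fixed polynomial in $n$.

A finite set $A$ of dyadic points is \emph{$\ell$-complete} if it has a point within $\delta$ of each of the following:
\begin{itemize}
\item every critical point and every critical value;
\item every $v_m$ such that $v$ is a critical value, $m<2^\ell$ is a power of $2$, and $(v,m)$ is $N_\ell$-tame.
\end{itemize}
Until the proof of Theorem \ref{fast}, fix $\ell\le n$ and an $\ell$-complete set $A$ with $O(n)$ points. Define the $1$-Lipschitz function
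$$\omega(y)=\max\{d(y,A),\delta\}.$$

\begin{Prop}\label{dist}
There is $K\asymp n^2$ with the following property. Let $(x,t)$ be $(N_\ell-C_0n)$-tame, $1\le t\le2^\ell$, and suppose that $rD_j(x)\le\omega(x_j)$ for $0\le j<t$. Then for $0<s\le1$, $x'\in U_{sr/K}(x)$ and $j\le t$,
$$e^{-s}\le D_j(x')/D_j(x)\le e^s,\qquad d(x'_j,x_j)\le e^sD_j(x)\,d(x',x).$$
\end{Prop}
\begin{proof}
The second estimate follows from the first by integration. For $1\le j<t$ apply Lemma \ref{key} to $(x,j)$. If $R\ge1/3$, then $R/D_j(x)\ge r/10$, because $\omega\le\pi$. Otherwise completeness gives $\omega(x_i)\le2C_0n^2RD_i(x)/D_j(x)$ for some $i\le j$. In both cases $R/D_j(x)\gtrsim r/n^2$. Apply Lemma \ref{koebe}(a) to a disk of radius $sR/C$, and then Lemma \ref{koebe}(c). If $K/n^2$ is a large constant, we get the first estimate for $j<t$, with $s/2$ in place of $s$.

It follows that $d(x'_{t-1},x_{t-1})\le3s\,\omega(x_{t-1})/K$. By tameness $d(x_{t-1},\Crit)\ge\delta$, so $\omega(x_{t-1})\le2d(x_{t-1},\Crit)$. The gradient of $\log D_1$ is at most $C/d(\cdot,\Crit)$. Hence the last step contributes at most $s/2$.
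\end{proof}

\subsection{Construction of the charts.}
We use the parameters
$$\beta=\frac1{100n},\qquad S=n^5,\qquad\gamma=\frac{\beta}{100S},\qquad\kappa_0=\frac{\gamma}{n^3},$$
$$\kappa_j=e^{-6\beta j}\kappa_0,\qquad T_j=2^{j+1}-1,\qquad\varepsilon_j=\delta^{3(n+5-j)}\qquad(0\le j\le n).$$
Thus $\kappa_j\ge\kappa_0/2$ and $\varepsilon_j\le\delta^{12}$. All arithmetic is done with $O(n^3)$ digits. Radii are rounded in the safe direction, and the margins below absorb the rounding.

A \emph{chart} of accuracy $\varepsilon$ consists of a disk $B$ with dyadic centre, a \emph{duration} $t\ge1$, a polynomial $P$ and a number $M$, such that
$$d(P(y),f^t(y))\le\varepsilon\ \text{ on }B,\qquad\sup_BD_t\le M\le e^{3\gamma}\sup_BD_t+\delta^4.$$
Here $P$ is written in coordinates obtained by rotating the centre of $B$, and a dyadic point near its image, to $0$.

A disk $U_\rho(y)\subset B$ is \emph{advanced} by the chart to the disk $U_{M\rho+3\varepsilon}(P(y))$. The new disk contains the images of the old one under both $f^t$ and $P$. A \emph{run} is a sequence of at most $S$ advances in which all radii lie in $[\delta^2,\gamma]$.

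\begin{Lm}\label{compose}
Suppose a run starts at $U_{e^\beta r}(b)$, has total duration $t\ge1$, and uses charts of accuracy at most $\varepsilon\le\delta^{12}$. Then we can compute a chart for $f^t$ on $U_r(b)$ of accuracy $\delta^{-3}\varepsilon$, and a $\delta^4$-approximation of $D_t(b)$. The time is polynomial in $n$, in $\log(1/\varepsilon)$ and in the size of the charts used. The new polynomial has degree $O(\beta^{-1}\log(1/\varepsilon))$.
\end{Lm}
\begin{proof}
Evaluate $f^t$ on the initial disk by composing the polynomials of the run. An error made at one step is multiplied by at most the product of the later constants $M$. This product is bounded by a ratio of two radii, hence by $\delta^{-2}$. So the total error is at most $\eta=S\delta^{-2}\varepsilon$.

Rotate the centres of the first and last disks to $0$. Then $U_r(b)$ becomes a disk $|\zeta|<r'$, and $f^t$ becomes a function $h$ which is holomorphic and bounded by $\gamma$ on $|\zeta|<e^\beta r'$. Take the discrete Fourier transform of the computed values of $h$ at $Q$ equally spaced points of $|\zeta|=e^{\beta/2}r'$, where $Q$ is a large multiple of $\beta^{-1}\log(1/\eta)$. By Cauchy's estimates, the truncation and aliasing errors are $O(\beta^{-2}e^{-\beta Q/2})$. We obtain a polynomial $P$ of degree less than $Q$ with
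$$|h-P|+r'|h'-P'|\lesssim\beta^{-2}\eta\qquad(|\zeta|\le r').$$
This gives the required accuracy, and an error less than $\delta^5$ in the derivative.

By Bernstein's inequality, $O(Q/\gamma)$ samples determine $\max|P'|$ on the disk up to a factor $e^\gamma$. Finally, $D_t=|h'|(1+|\zeta|^2)/(1+|h|^2)$ with $|\zeta|,|h|\le\gamma$. This yields $M$ and $D_t(b)$.
\end{proof}

For each $a\in A$ and each power of two $\rho\in[\delta,8]$, choose a $\gamma\kappa_0\rho/8$-dense set of $O((\gamma\kappa_0)^{-2})$ dyadic points in $U_\rho(a)$. Let $Z$ be the union of these sets. It has polynomially many points, and for any $y$ we can select $b\in Z$ with $d(y,b)\le\gamma\kappa_0\omega(y)/2$.

A disk with centre $y$ \emph{fits at level $j$} if it lies in $U_{\kappa_j\omega(b)}(b)$, where $b$ is the point selected for $y$. We test this numerically. The test accepts only if the inclusion holds, and it always accepts if the disk lies in $U_{(1-\gamma)\kappa_j\omega(b)}(b)$. Since $\omega$ is $1$-Lipschitz and $\kappa_0\ll\gamma\ll\beta$, a disk of radius $\rho$ containing a point $y'$ satisfies
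\begin{equation}\label{fit}
\rho\le e^{-\beta}\kappa_j\omega(y')\ \Longrightarrow\ \text{it fits at level }j\ \Longrightarrow\ \rho\le e^{\beta}\kappa_j\omega(y').
\end{equation}

For each $j$ with $T_j\le2^\ell$ and each $b\in Z$ we try to construct a \emph{chart of level $j$ at $b$}, with domain $U_{\kappa_j\omega(b)}(b)$ and accuracy $\varepsilon_j$. At level $0$ it is the chart of duration $1$, obtained by interpolating $f$ as in Lemma \ref{compose}. Level $j+1$ is obtained by the following subprogram.
\begin{enumerate}
\item[(1)] Start with the disk $U_{e^\beta\kappa_{j+1}\omega(b)}(b)$.
\item[(2)] While the total duration is less than $2^{j+1}$ and the current disk fits at level $j$, advance it by the chart of level $j$ at the selected point.
\item[(3)] Give up if a required chart is missing, if the limits in the definition of a run are violated, or if no step was made. Otherwise apply Lemma \ref{compose}.
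\end{enumerate}
The whole construction takes polynomial time. Every chart produced is correct, with no assumption on the orbits. By induction, a chart of level $j$ has duration at most $T_j$.

We now show that the charts needed by tame orbits exist and make progress. Define
$$q_t(y)=\log\frac{D_t(y)\,\omega(y)}{\omega(y_t)},\qquad\tau_\theta(y)=\min\{t\ge1:\ q_t(y)>\theta\},$$
where $\min\varnothing=\infty$. Then $q_{u+t}(y)=q_u(y)+q_t(y_u)$. If $(y,t)$ is $N_0$-tame, then $|q_t(y)|\lesssim n^2$. Put $\theta_j=7\beta j$ and $H_j=N_\ell-C_0n-j$.

\begin{Lm}\label{progress}
Let $T_j\le2^\ell$, $b\in Z$ and $y\in U_{\kappa_j\omega(b)}(b)$. Put $s=\min\{T_j,\tau_{\theta_j+\beta/2}(y)\}$, and suppose that $(y,s)$ is $H_{j+1}$-tame. Then the chart of level $j$ at $b$ exists, and its duration $t$ and constant $M$ satisfy:
\begin{enumerate}
\item[(i)] $t\le s$;
\item[(ii)] $t\ge2^j$ or $q_t(y)\ge\beta/2$;
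\item[(iii)] $D_t(y)\le M\le e^{5\gamma}D_t(y)$ and $M\omega(y)\lesssim1$.
\end{enumerate}
\end{Lm}
\begin{proof}
Consider the following statement about points $b\in Z$.

\smallskip\noindent$(*_j)$ {\it Let $s'=\min\{T_j,\tau_{\theta_j}(b)\}$. If $(b,s')$ is $H_j$-tame, then the chart of level $j$ at $b$ exists, its duration satisfies $t\le s'$, and $t\ge2^j$ or $q_t(b)\ge\beta$.}\smallskip

The statement $(*_0)$ is clear. We proceed by induction in two steps.

\smallskip\noindent{\bf Step 1: $(*_j)$ implies the lemma at level $j$.}
For $i<s$ we have $q_i(y)\le1$, so Proposition \ref{dist} applies to $(y,s)$ with $r=\omega(y)/e$. The domain of the chart lies in $U_{3\kappa_0\omega(y)}(y)\subset U_{\gamma r/K}(y)$. Hence for $i\le s$ the function $D_i$ is within a factor $e^\gamma$ of $D_i(y)$ on this domain, and $d(b_i,y_i)\le\gamma D_i(y)\omega(y)$. Thus $(b,s)$ is $H_j$-tame, and
$$\big|e^{-q_i(b)}-e^{-q_i(y)}\big|\le3\gamma\big(1+e^{-q_i(y)}\big)\qquad(i\le s).$$
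Since $\gamma\le\beta/100$, for $i\le s$ we obtain
$$q_i(y)>\theta_j+\beta/2\ \Rightarrow\ q_i(b)>\theta_j,\qquad q_i(b)\ge\beta\ \Rightarrow\ q_i(y)\ge\beta/2.$$
The first implication gives $s'\le s$, so $(*_j)$ applies. This proves existence and (i), and the second implication gives (ii). The first part of (iii) follows from the distortion bound and from $D_t(y)\ge2^{-N_0}$. Finally, $M\omega(y)\lesssim D_{t-1}(y)\omega(y)\le e\,\omega(y_{t-1})\lesssim1$.

\smallskip\noindent{\bf Step 2: the lemma at level $j$ implies $(*_{j+1})$.}
Let $b$ and $s'$ be as in $(*_{j+1})$. The subprogram starts with radius $\rho_0=e^{-5\beta}\kappa_j\omega(b)$. We claim that after $k\le S$ advances, of total duration $u$, the current radius $\rho$ satisfies
\begin{equation}\label{inv}
u\le s',\qquad D_u(b)\rho_0\le\rho\le e^{6\gamma k}D_u(b)\rho_0.
\end{equation}
This holds for $k=0$. Assume it for some $k$. Since $6\gamma S\le\beta$,
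$$e^{q_u(b)-5\beta}\le\frac{\rho}{\kappa_j\omega(b_u)}\le e^{q_u(b)-4\beta}.$$
The current disk contains $b_u$. By (\ref{fit}), it fits if $q_u(b)\le3\beta$, and if it fits then $q_u(b)\le6\beta$.

Suppose that it fits and that $u<2^{j+1}$. For $0\le i<\tau_{\theta_j+\beta/2}(b_u)$ we have
$$q_{u+i}(b)\le6\beta+\theta_j+\beta/2\le\theta_{j+1}.$$
Also $u+T_j\le T_{j+1}$. Hence $u+\min\{T_j,\tau_{\theta_j+\beta/2}(b_u)\}\le s'$, and the lemma at level $j$ applies to $y=b_u$. So the required chart exists. By (i) and (iii), the claim (\ref{inv}) holds after the advance. The new radius is at least $2^{-N_0}\rho_0\ge\delta^2$, which also makes the term $3\varepsilon_j$ negligible. By (iii) it is at most $C\kappa_0\le\gamma$.

At most two steps have duration at least $2^j$. By (ii), every other step increases $q_u(b)$ by at least $\beta/2$. Since $|q_u(b)|\lesssim n^2$, there are $O(n^3)<S$ steps in all. The first step is made because $q_0=0$. Thus the subprogram does not give up. It stops with $u\ge2^{j+1}$ or $q_u(b)>3\beta$, which proves $(*_{j+1})$.
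\end{proof}

\subsection{The algorithm.}
\begin{Prop}\label{eval}
Given an $\ell$-complete set $A$ as above, $1\le t\le2^\ell$ and a dyadic $\delta^{12}$-approximation $x'$ of a point $x$, we can in polynomial time either report failure or compute $\delta$-approximations of $f^t(x)$ and $D_t(x')$. There is no failure if $(x,t)$ is $N_{\ell+1}$-tame.
\end{Prop}
\begin{proof}
Construct the charts. Start with the disk $U_{\rho_0}(x')$, where $\rho_0=2^{-N_0}\kappa_0\delta/10$. While the remaining time $t'$ is positive, take the largest $j$ with $T_j\le t'$ and advance the disk at level $j$. Report failure if it does not fit, if the chart is missing, or if the limits on a run are violated. Otherwise the run has total duration exactly $t$, and Lemma \ref{compose} gives the output. Replacing $x$ by $x'$ changes $f^t$ by at most $\delta^{-2}\delta^{12}$.

Suppose that $(x,t)$ is $N_{\ell+1}$-tame. Note that $N_{\ell+1}\le H_{j+1}$ for all levels $j$. As in (\ref{inv}), at elapsed time $u$ the radius lies between $D_u(x)\rho_0$ and $e^\beta D_u(x)\rho_0$, hence in $[\delta^2,\kappa_0\delta/5]$. So the disk always fits, by (\ref{fit}), and Lemma \ref{progress} applies to $y=x_u$ at every step.

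A step of duration at least $2^j$ removes at least a quarter of the remaining time, so there are $O(n)$ such steps. Every other step increases $q_u(x)$ by at least $\beta/2$, so at most $O(n^3)$ of them are consecutive. The total is $O(n^4)<S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Approximations of the critical points and critical values form a $0$-complete set. Given an $\ell$-complete set with $\ell<n$, apply Proposition \ref{eval} to $(v,2^\ell)$ for each critical value $v$. Add to the set every point that is successfully computed. The result is $(\ell+1)$-complete.

After $n$ rounds we have an $n$-complete set with $O(n)$ points. Apply Proposition \ref{eval} once more, with $x'=x$. If $2^{-n}\le D_i(x)\le2^n$ for $i\le t$, then $(x,t)$ is $2n$-tame. Since $2n\le N_{n+1}$, there is no failure.
\end{proof}

\section{Separated maps.}
We prove the Main Theorem. The case $J_f=\hat{\mathbb C}$ is trivial. Otherwise, by Sullivan's theorem and the classification of Fatou components \cite{Mi}, every orbit in $F_f$ converges to one of finitely many attracting or parabolic cycles. An iterate of a separated map is separated. So we may assume that these cycles are fixed points and that the parabolic multipliers equal $1$.

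\subsection{Preparatory steps and non-uniform information.}
Let $\mathcal P$ be the union of the orbits of the critical points in $F_f$, including these points. Put $\lambda(y)=d(y,\Pi)$ and $\mu(y)=d(y,f^{-1}(\Pi))$, with $\lambda=\mu=1$ if $\Pi=\varnothing$.

\begin{Lm}\label{trap}
There are open sets $V\subset V'\subset F_f$ such that:
\begin{enumerate}
\item[(1)] $f(V)\cup\mathcal P\subset V$, and every orbit in $F_f$ enters $V$;
\item[(2)] if $y\notin V$, then $d(y,\mathcal P)\gtrsim\lambda(y)$ and $d(y,f(V))\gtrsim\lambda(y)^C$;
\item[(3)] $d(y,J_f)\asymp\lambda(y)$ on $V'$, and $d(y,J_f)\asymp\mu(y)$ on $f^{-1}(V')$;
\item[(4)] given $y$ with error at most $\lambda(y)/C$, we can certify one of the statements $y\in V'$, $y\notin V$ in time polynomial in the precision.
\end{enumerate}
\end{Lm}
\begin{proof}
Rotate a parabolic point to $0$, so that $f(\zeta)=\zeta+a\zeta^{\nu+1}+\dots$, and put $w=-1/(\nu a\zeta^\nu)$. Choose a small $r$ such that on $0<|\zeta|<4r$ we have $|w|\ge10$ and one iteration changes $w$ by $1+\sigma$ with $|\sigma|\le1/10$. The sectors $\{|\zeta|<4r,\ |\arg w|<\pi/3\}$ are forward invariant and lie in $F_f$. Include
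$$\{|\zeta|<r,\ |\arg w|<\pi/8\}\ \text{ in }V,\qquad\{|\zeta|<2r,\ |\arg w|<\pi/4\}\ \text{ in }V'.$$
For a point of the first set, the disk of radius $1/4$ about its image in the $w$-plane again lies in that set. Fatou orbits converging to the parabolic point have $\arg w\to0$.

Around each attracting fixed point add to $V$ a small disk mapped compactly into itself. Finitely many points of $\mathcal P$ remain outside. Around them add small disks, each mapped compactly into a set already added. Add slightly larger disks to $V'$.

Now (1), (2), (4) and the first half of (3) follow from the construction. For the second half, $d(y,J_f)\lesssim\mu(y)$ is clear. Near a point of $f^{-1}(\Pi)$ the map $f$ is a power in local coordinates. So for $y\in f^{-1}(V')$ it sends $U_{\mu(y)/C}(y)$ into $F_f$, by the first half of (3). Away from $f^{-1}(\Pi)$ the same follows because $f$ is Lipschitz.
\end{proof}

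The non-uniform information consists of rational data describing these disks and sectors, the constants in our estimates, and the polynomial $N$ of Lemma \ref{time} below.

Julia sets are uniformly perfect \cite{MR}. Therefore \cite{BP} the density of the hyperbolic metric of $F_f$ with respect to the spherical metric is $\asymp1/d(\cdot,J_f)$.

\begin{Lm}\label{estimator}
For $z\in F_f$ and $t\ge0$ we have $D_t(z)\,d(z,J_f)\lesssim d(z_t,J_f)$. If $z_t\notin V$, then $D_t(z)\,d(z,J_f)\asymp d(z_t,J_f)$.
\end{Lm}
\begin{proof}
The first claim is the Schwarz--Pick lemma. If $z_t\notin V$, then by Lemma \ref{trap}(2) the disk about $z_t$ of radius $d(z_t,J_f)/C$ misses $J_f\cup\mathcal P$. So it contains no critical value of $f^t$. Its pullback to $z$ lies in $F_f$, and Lemma \ref{koebe}(a) gives the reverse inequality.
\end{proof}

\begin{Lm}\label{time}
There is a polynomial $N=N(n)$ with the following property. Let $d(z,J_f)\ge2^{-n}$, and let $T$ be the first time when $z_T\in V$. Then $T<2^N$, and for all $t\le T$,
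$$2^{-N}\le D_t(z)\le2^N,\qquad d(z_t,J_f)\ge2^{-N}.$$
\end{Lm}
\begin{proof}
Call a quantity \emph{moderate} if it is bounded below by $2^{-p(n)}$, for a polynomial $p$ depending only on $f$. By Lemma \ref{estimator}, $D_t(z)\lesssim2^n$, and $d(z_t,J_f)$ is moderate whenever $D_t(z)$ is. For $y\notin V$ we have $D_1(y)\gtrsim d(y,\Crit)^C\gtrsim d(y,J_f)^C$. Hence, if $t<T$ and $D_t(z)$ is moderate, then so is $D_{t+1}(z)$. It therefore suffices to bound $D_t(z)$ from below for $t<T$, and to bound $T$.

Let $U$ be the union of the disks $|\zeta|<r$ about the parabolic points. If $z_t\notin U$, then $D_t(z)$ is moderate by separation and Lemma \ref{estimator}.

If $z_t\in U$, let $s\le t$ be the beginning of the current visit to $U$. Either $s=0$ or $z_{s-1}\notin U$, so $D_s(z)$ and $d(z_s,J_f)$ are moderate. Let $w_i$ be the coordinate of $z_i$. Then $1/|w_s|$ is moderate. Each step adds $1+\sigma$ to $w$ and $z_t\notin V$, so $t-s\lesssim|w_s|$. Also $\operatorname{Re}w$ grows by at least $9/10$ at each step, and $\big|\log|f'(\zeta)|\big|\lesssim1/|w|$. Thus
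$$|\log D_{t-s}(z_s)|\lesssim1+\sum_{i=s}^{t-1}|w_i|^{-1}\lesssim\log|w_s|,$$
and $D_t(z)$ is moderate.

Finally, let $i<j<T$ be even. Put $y=z_{T-1}\notin V$ and $y'=z_{T-1+j-i}\in f(V)$. By Lemma \ref{trap}(2), $d(y,y')$ is moderate. The map $f^{T-1-i}$ sends $z_i,z_j$ to $y,y'$ and does not increase hyperbolic distances in $F_f$. Since $d(z_i,J_f)$ is moderate, it follows that $d(z_i,z_j)$ is moderate. So the points $z_i$ with even $i<T$ are $2^{-p(n)}$-separated for some polynomial $p$, and $T\lesssim2^{2p(n)}$.
\end{proof}

\subsection{The algorithm.}
Let $z$ be dyadic and $N=N(n)$. To a time $0\le t\le2^N$ we assign a label, as follows. Compute $z_t$ and $D_t(z)$ by Theorem \ref{fast}, with a large constant multiple of $N$ as its parameter. The label is {\sc fail} if this computation fails, or if the computed value of $D_t(z)$ or of $\lambda(z_t)$ is below $2^{-N-1}$. Otherwise, by Lemma \ref{trap}(4), assign the label {\sc in}, which certifies $z_t\in V'$, or {\sc out}, which certifies $z_t\notin V$. Consider the following subprogram.
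\begin{enumerate}
\item[(1)] If time $0$ is {\sc in}, put $E=\lambda(z)$.
\item[(2)] If time $0$ is {\sc out} and time $2^N$ is not, find by bisection a time $t$ which is {\sc out} while $t+1$ is not. If $t+1$ is {\sc in}, put $E=\mu(z_t)/D_t(z)$.
\item[(3)] In all other cases leave $E$ undefined.
\end{enumerate}
It computes $O(N)$ labels, so it runs in polynomial time. In step (2) we have $\mu(z_t)\gtrsim\lambda(z_{t+1})\gtrsim2^{-N}$, so $E$ is computed up to a factor $2$. By Lemmas \ref{trap}(3) and \ref{estimator}, whenever $E$ is defined,
$$C_1^{-1}E\le d(z,J_f)\le C_1E$$
for a constant $C_1$.

Suppose that $d(z,J_f)\ge2^{-n}$. By Lemma \ref{time}, no time $t\le T$ has the label {\sc fail}. No time $t\ge T$ has the label {\sc out}, since $f(V)\subset V$. In particular $2^N$ is not {\sc out}, and the time found in step (2) satisfies $t+1\le T$. Hence $E$ is defined.

Call $z$ \emph{far} if $E$ is defined and $E\ge2^{-n}/C_1$. Then all points with $d(z,J_f)\ge2^{-n}$ are far, and no point with $d(z,J_f)<2^{-n}/C_1^2$ is far.

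To decide a pixel with centre $z$, put $\rho=2^{-n-2}$. Run this test with $n+4$ in place of $n$ on a $\rho/(8C_1^2)$-dense set of $O(1)$ dyadic points in $U_{5\rho/4}(z)$. Output $0$ if all of them are far, and $1$ otherwise. The output is $1$ if $d(z,J_f)\le\rho$, and $0$ if $d(z,J_f)\ge2\rho$. This proves the Main Theorem.\qed

\section{Classes of separated maps.}
We prove Theorem \ref{classes}. The pullback estimates in this section follow known patterns, which we credit as we go.

\begin{Lm}\label{crit}
Suppose that for every open $U\supset\Pi$ there is a polynomial $p$ such that all pullbacks of the disks $U_{2^{-p(n)}}(x)$, $x\in J_f\setminus U$, have diameter less than $2^{-n}$. Then $f$ is separated.
\end{Lm}
\begin{proof}
Given $U$, apply the hypothesis to a neighbourhood $U'\Subset U$ of $\Pi$. Increase $p$ so that $2^{-p(n)}$ is less than the distance from $U'$ to the complement of $U$. Suppose $z_t\notin U$ and $d(z_t,x)<2^{-p(n)}$ with $x\in J_f$. Then $x\notin U'$. The pullback of $U_{2^{-p(n)}}(x)$ containing $z$ meets $J_f$, so $d(z,J_f)<2^{-n}$.
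\end{proof}

\subsection{Nonrecurrent critical orbits.}
We use Ma\~n\'e's theorem \cite{Ma,ST}. Let $x\in J_f$ be neither a parabolic periodic point nor in the $\omega$-limit set of a recurrent critical point. Then for every $\eta>0$ the point $x$ has a neighbourhood whose pullbacks all have diameter at most $\eta$ and are mapped onto it with uniformly bounded degree. Moreover, every boundary component of a rotation domain lies in the $\omega$-limit set of a recurrent critical point.

In case (1) there are thus no rotation domains. Fix an open $U\supset\Pi$ and a small $\eta$. By compactness there are $r_0$ and $m$ such that all pullbacks $W$ of $U_{r_0}(x)$, $x\in J_f\setminus U$, have diameter at most $\eta$ and degree at most $m$. Each of them contains at most one critical point, so by induction they are simply connected.

In uniformizing coordinates, $f^t:W\to U_{r_0}(x)$ is a Blaschke product of degree at most $m$. A point where its modulus is at most $\varepsilon$ lies within pseudo-hyperbolic distance $\varepsilon^{1/m}$ of a zero. Hence the pullbacks of $U_\varepsilon(x)$ have hyperbolic diameter $O(\varepsilon^{1/m})$ in $W$, and so spherical diameter $O(\varepsilon^{1/m})$. Lemma \ref{crit} applies.

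\subsection{Exponential shrinking.}
ESC excludes rotation domains. As observed in \cite{DY18}, for small $\varepsilon$ the map $f^m$ sends $U_\varepsilon(x)$ into $U_{r_0}(x_m)$, where $m\asymp\log(1/\varepsilon)$. So all pullbacks of $U_\varepsilon(x)$, $x\in J_f$, have diameter at most $\lambda^m$, and Lemma \ref{crit} applies. This proves case (2).

\subsection{Summability and large derivatives.}
By case (1) we may assume that $J_f$ contains critical points. Below, $c$ and $c'$ denote such points. Let $\widetilde B(c,\rho)$ be the component of $f^{-1}(U_\rho(f(c)))$ containing $c$. For small $\rho$ it is comparable to a round disk of radius $\rho^{1/\ell_c}$, where $\ell_c$ is the local degree.

In case (3) the following two properties are known. See \cite{Ri,LS} for the first, and \cite[Section 2 and Theorem A]{RS} for both.
\begin{itemize}
\item \emph{Backward contraction.} For every $r>1$ and all sufficiently small $\rho$, a pullback of $\widetilde B(c,r\rho)$ which comes within $\rho$ of a critical value has diameter less than $\rho$.
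\item \emph{Shrinking.} For some $r_0>0$, the diameters of the pullbacks of $U_{r_0}(x)$, $x\in J_f$, by $f^t$ tend to $0$ uniformly as $t\to\infty$.
\end{itemize}
Shrinking excludes rotation domains. As in the previous subsection, it implies that all pullbacks of sufficiently small disks centred in $J_f$ are uniformly small. In particular they avoid the critical points in $F_f$. We derive a H\"older bound by arguments in the style of \cite{Ri,RS}.

Fix a large constant $L$. By Lemma \ref{koebe}, if a pullback of $\widetilde B(c,L\rho)$ is univalent, then the corresponding pullback of $\widetilde B(c,\rho)$ has at most half its diameter. If it is not univalent, then an intermediate pullback contains some $c'$, and by backward contraction it lies in $\widetilde B(c',\rho)$. Let $\varphi_t(\rho)$ be the largest diameter of a pullback of any $\widetilde B(c,\rho)$ by $f^i$, $i\le t$. For small $\rho$ we get
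$$\varphi_t(\rho)\le\max\{\varphi_t(L\rho)/2,\ \varphi_{t-1}(\rho)\}.$$
Choose $\alpha>0$ with $L^\alpha\le2$ and $\alpha\le1/\ell_c$ for all $c$. Induction on $t$, and for fixed $t$ on the scale of $\rho$, gives $\varphi_t(\rho)\lesssim\rho^\alpha$ uniformly in $t$.

Now let $W_0=U_\varepsilon(x)$, $x\in J_f$, and let $W_1,\dots,W_t$ be successive pullbacks by $f$. Fix a small $\rho_1$. Then fix $\varepsilon_0$ so that all pullbacks of disks $U_{\varepsilon_0}(x)$ have diameter less than $\rho_1$, and let $\varepsilon$ be much smaller. Pull back $U_{\varepsilon_0}(x)$ along the $W_i$. As long as this pullback is univalent, Lemma \ref{koebe} gives $\diam W_i\le\eta:=C\varepsilon$. If it is univalent up to $i=t$, we are done. Otherwise there is an index $i<t$ such that
\begin{equation}\label{good}
\diam W_i\le\eta,\qquad W_{i+1}\subset\widetilde B(c,\rho_1)\ \text{ for some }c.
\end{equation}
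Take the largest such $i$, and put $\rho=\max\{\eta,d(W_i,f(c))\}\le\rho_1$. Then
$$W_{i+1}\subset\widetilde B(c,3\rho),\qquad\diam W_{i+1}\lesssim(\eta/\rho)\diam\widetilde B(c,\rho).$$
Pull back $\widetilde B(c,L\rho)$ along $W_{i+1},W_{i+2},\dots$ for as long as the pullback is univalent. Suppose this ends at a set $Y\supset W_m$, where $i<m\le t$. By Lemma \ref{koebe},
$$\diam W_m\le C_2(\eta/\rho)\diam Y,$$
with $C_2\ge1$ independent of $\rho_1$.

If $m<t$, the next pullback contains some $c'$, so $f(c')\in Y$. Backward contraction with $r=C_2L$ gives $\diam Y<\rho/C_2$, provided $\rho_1$ was chosen small enough. Then $m$ satisfies (\ref{good}), contradicting the choice of $i$. Hence $m=t$, and
$$\diam W_t\lesssim(\eta/\rho)\rho^\alpha\le\eta^\alpha\lesssim\varepsilon^\alpha.$$
Lemma \ref{crit} proves case (3).

\subsection{Infinitely renormalizable maps.}
We adapt the argument by which unbranched bounds give local connectivity \cite{Ji,LY}. We use the Euclidean metric, since all sets below are uniformly bounded. All finite cycles of $f$ are repelling \cite[Theorem 8.1]{Mc94}, so there are no rotation domains. Put
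$$f_k=f^{p_k}|_{X_k},\qquad a_k=p_{k+1}/p_k,\qquad d_k=\diam K_k.$$
After restricting the domains, we may assume that $\diam Y_k\lesssim d_k$, with the moduli still bounded below \cite[Proposition 4.10]{Mc96}. The modulus bound gives $\sigma>0$ such that $X_k$ contains the $2\sigma d_k$-neighbourhood of $K_k$.

By Cauchy's estimates there is $\Lambda>1$ such that $|f_k'|\le\Lambda$ on the $\sigma d_k$-neighbourhood of $K_k$. Enlarging $\Lambda$, we also get that $f_k$ is $\Lambda$-Lipschitz on $K_k$ and that $|f_k(z)-f_k(0)|\le\Lambda|z|^2/d_k$ there.

\smallskip\noindent{\bf The sizes $d_k$.} The map $f_k^{a_k}$ sends $K_{k+1}$ onto itself, so $d_{k+1}\le2\Lambda^{a_k}d_{k+1}^2/d_k$. Thus $d_{k+1}\ge\Lambda^{-a_k}d_k/2$. It follows that the numbers
$$\eta_k=\sigma d_k\Lambda^{-(a_0+\dots+a_{k-1})}$$
satisfy $\eta_k\ge2^{-p(k)}$ for some polynomial $p$.

On the other hand, $f^{p_l}(0)\in K_l\setminus Y_{l+1}$. So the $s$ points $f^{p_l}(0)$, $k\le l<k+s$, lie in $K_k$ and are $\sigma d_{k+s}$-separated. Hence $d_{k+s}\lesssim s^{-1/2}d_k$. We can therefore fix $s$ such that $Y_{k+s}\subset X_k$ for all $k$, and $d_k$ decays exponentially.

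\smallskip\noindent{\bf Pullbacks of $X_k$.} Let $W$ be a connected set with $f^j(W)\subset X_k$, where $j\ge0$ is minimal. Let $Y$ be the component of $f^{-j}(Y_k)$ containing $W$. We claim that $f^j:Y\to Y_k$ is univalent. Otherwise $0\in f^i(Y)$ for some $i<j$. Then $f^{j-i}(0)\in Y_k$, so $j-i=mp_k$ with $m\ge1$. Thus $f^i(Y)=f_k^{-m}(Y_k)\subset X_k$, contradicting minimality.

So $W$ is surrounded in $Y$ by an annulus of definite modulus. Since $f^j(Y)=Y_k\subset X_{k-s}$, we can repeat the argument with $Y$ and $k-s$. We obtain at least $\lfloor k/s\rfloor$ nested annuli of definite modulus around $W$. Hence $\diam W\lesssim\theta^k$ for some $\theta<1$.

\smallskip\noindent{\bf Pullbacks of small disks.} Let $y=f^m(0)$. Choose successively $0\le e_l<a_l$ so that $p_{l+1}$ divides $m+e_0p_0+\dots+e_lp_l$. By the bound on $f_l'$, the map $f_{k-1}^{e_{k-1}}\circ\dots\circ f_0^{e_0}$ sends $U_{\eta_k}(y)$ into $X_k$. So all pullbacks of $U_{\eta_k}(y)$ have diameter $O(\theta^k)$.

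Finally let $x\in J_f$, and let $k$ be large. If $x$ is within $\eta_k/2$ of a point $y$ of the critical orbit, then $U_{\eta_k^2}(x)\subset U_{\eta_k}(y)$. Otherwise all pullbacks of $U_{\eta_k/2}(x)$ are univalent, and by Lemma \ref{koebe} the pullbacks of $U_{\eta_k^2}(x)$ have diameter $O(\eta_k)=O(d_k)$. In both cases the pullbacks of $U_{\eta_k^2}(x)$ are exponentially small in $k$, while $\eta_k^2\ge2^{-2p(k)}$. Lemma \ref{crit} proves case (4) and completes the proof of Theorem \ref{classes}.\qed

\end{document}
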